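# A short proof of the $L^q$ concentration inequality for the strong law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the time-uniform inequality of Ruf and Waudby-Smith [2025] that underlies the Marcinkiewicz–Zygmund strong law. The proof applies Doob's inequality to the sample mean, viewed as a reverse martingale, once for each halving of the boundary. The resulting bounds sum as geometric series. We obtain a stronger, scale-invariant inequality with a free truncation level, which also contains the $L^1$ inequality of the same authors.

## 1 Introduction

Let $(X_n)_{n\in\mathbb N}$ be independent and identically distributed (i.i.d.) integrable random variables with mean zero, and put $S_n:=X_1+\dots+X_n$. The strong law of large numbers (SLLN) of Marcinkiewicz and Zygmund [1937] says that if $q\in[1,2)$ and $\mathsf E|X_1|^q<\infty$, then $S_n/n^{1/q}\to0$ almost surely. The case $q=1$ is Kolmogorov's SLLN. Ruf and Waudby-Smith [2025, Theorem 2.3] made this quantitative. Writing

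$$\mathsf U^{(q)}(x):=\mathsf E\big[|X_1|^q\,\mathbb 1\{|X_1|^q\ge x\}\big];\qquad x\ge0,$$

they proved that for all $q\in[1,2)$, $\varepsilon>0$, and $m\in\mathbb N$,

$$\mathsf P\left[\sup_{k\ge m}\frac{|S_k|}{k^{1/q}}\ge\varepsilon\right]\le\frac{4\exp(-m^{1/q-1/2})}{2-q}+\frac{451q}{(\varepsilon^2\wedge1)(2-q)}\,\mathsf U^{(q)}\!\left(\varepsilon^q\,\frac{m^{1/2-q/4}}{38}\right).\tag{1}$$

This inequality gives the SLLN, its distribution-uniform versions [Chung, 1951; Waudby-Smith et al., 2024], and a bound of Baum–Katz type.

The original proof of (1) splits each summand into a small, a medium, and a large part, with one cutoff depending on the index. Each part then needs its own argument. The small part uses the stitching theorem of Howard et al. [2021]. The medium part uses a maximal form of Kronecker's lemma and Kolmogorov's inequality. The large part uses a union bound over the summands and a separate estimate of the accumulated truncation bias.

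We replace these three arguments with a single maximal inequality. The event in (1) concerns the sample mean $S_k/k$ and the boundary $\varepsilon k^{1/q-1}$. Up to a factor of two, this boundary is constant between the times at which it halves. Against a constant boundary the cutoffs need not depend on the index, so each part is itself an i.i.d. sequence. Doob's inequality for reverse martingales then controls all three sample means. The only other probabilistic input is Hoeffding's lemma. Section 2 states the result and deduces (1), and Section 3 contains the proof.

The ingredients have earlier sources. Splitting summands by size is classical [Fuk and Nagaev, 1971], and the three-part split appears in the original proof. The reverse maximal inequality is due to Doob [1940]. The three instances that we use are the exchangeable Markov, Chebyshev, and Hoeffding inequalities discussed by Ramdas and Manole [2023]. Manole and Ramdas [2023] combine reverse maximal inequalities over geometric epochs to build confidence sequences. Our last summation is the one familiar from the Marcinkiewicz interpolation theorem. What we add is the choice of epochs by the height of the boundary and the resulting proof of (1), which we have not seen elsewhere. The closest result besides (1) is that of Nguyen and Pham [2021], who prove a weak-type inequality and rates of convergence for $|S_k|/k^{1/q}$. Their work builds on Rio's and allows pairwise independence, which our argument does not.

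#### Notation and conventions

The sequence $(X_n)_{n\in\mathbb N}$ is always as above. We write $a\wedge b$ for the minimum of $a$ and $b$. For an i.i.d. integrable sequence $(W_n)_{n\in\mathbb N}$, the *centered* sample mean is

$$\overline W_k:=\frac1k\sum_{i=1}^k\big(W_i-\mathsf E[W_1]\big).$$

A bound whose right-hand side is infinite holds trivially.

## 2 Concentration with a free truncation level

We prove the following strengthening of (1).

**Theorem 2.1** ($L^q$ concentration). *For all $q\in[1,2)$, $\varepsilon>0$, $b>0$, and $m\in\mathbb N$,*

$$\mathsf P\left[\sup_{k\ge m}\frac{|S_k|}{k^{1/q}}\ge\varepsilon\right]\le\frac{4}{2-q}\exp\left(-\frac{\varepsilon^2m^{2/q-1}}{32b^2}\right)+\frac{160}{(2-q)\,\varepsilon^q}\,\mathsf U^{(q)}(b^q).\tag{2}$$

The proof is in Section 3. Both SLLN inequalities of Ruf and Waudby-Smith follow by choosing $b$.

**Corollary 2.2** (Ruf and Waudby-Smith [2025, Theorem 2.3]). *Inequality (1) holds for all $q\in[1,2)$, $\varepsilon>0$, and $m\in\mathbb N$.*

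*Proof.* Choose $b$ so that $b^q=\varepsilon^qm^{1/2-q/4}/38$. Then

$$\frac{\varepsilon^2m^{2/q-1}}{32b^2}=\frac{38^{2/q}}{32}\,m^{1/q-1/2}\ge m^{1/q-1/2}.$$

Since $\varepsilon^q\ge\varepsilon^2\wedge1$ and $160\le451q$, inequality (2) implies (1). $\square$

Their $L^1$ inequality was originally derived from a line-crossing theorem of Ruf et al. [2023]. That theorem is no longer needed.

**Corollary 2.3** (Ruf and Waudby-Smith [2025, Theorem 2.1]). *For all $\lambda\in(0,1/2)$, $\varepsilon>0$, and $m\in\mathbb N$,*

$$\mathsf P\left[\sup_{k\ge m}\frac{|S_k|}{k}\ge\varepsilon\right]\le\frac{262}{\varepsilon^2\wedge1}\left(m^{2\lambda-1}+\mathsf U^{(1)}(m^\lambda)\right).$$

*Proof.* Take $q=1$ and $b=m^\lambda$. Since $e^{-u}\le1/u$ for $u>0$, the right-hand side of (2) is at most $128m^{2\lambda-1}/\varepsilon^2+160\,\mathsf U^{(1)}(m^\lambda)/\varepsilon$. $\square$

Letting $b\searrow0$ in (2) with $m=1$ also gives the i.i.d. case of the weak-type inequality of Nguyen and Pham [2021], with constant $160/(2-q)$.

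## 3 Proof of Theorem 2.1

We use two textbook facts.

*Doob's inequality for sample means.* If $(W_n)_{n\in\mathbb N}$ is i.i.d. and integrable and $\varphi:\mathbb R\to[0,\infty)$ is convex, then

$$\mathsf P\left[\sup_{k\ge n}\varphi(\overline W_k)>t\right]\le\frac{\mathsf E[\varphi(\overline W_n)]}{t};\qquad n\in\mathbb N,\ t>0.\tag{3}$$

Indeed, by symmetry, $\overline W_N,\overline W_{N-1},\dots,\overline W_n$ is a martingale. Apply Doob's submartingale inequality to its image under $\varphi$ and let $N\nearrow\infty$. See Durrett [2019, Theorem 4.4.2 and Section 4.7].

*Hoeffding's lemma* [Hoeffding, 1963]. If $|W|\le b$, then $\mathsf E[e^{\theta(W-\mathsf E[W])}]\le e^{\theta^2b^2/2}$ for all $\theta\in\mathbb R$.

*Proof of Theorem 2.1.* The right-hand side of (2) is continuous in $\varepsilon$, so it suffices to prove (2) with "$>\varepsilon$" in place of "$\ge\varepsilon$". After dividing the $X_i$ and $b$ by $\varepsilon$, we may assume that $\varepsilon=1$.

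#### Step I: A constant boundary.

Fix $n\in\mathbb N$ and $\delta>0$, and write $X_i=Y_i+Z_i+R_i$, where

$$Y_i:=X_i\mathbb 1\{|X_i|<b\},\qquad Z_i:=X_i\mathbb 1\{b\le|X_i|\le n\delta/2\},\qquad R_i:=X_i\mathbb 1\{|X_i|\ge b,\ |X_i|>n\delta/2\}.$$

Since $\mathsf E[X_1]=0$, we have $S_k/k=\overline Y_k+\overline Z_k+\overline R_k$. Apply (3) with $\varphi(x)$ equal to $e^{\pm\theta x}$, $x^2$, and $|x|$, respectively, where $\theta:=n\delta/(2b^2)$. Using Hoeffding's lemma in the first line, we get

$$\begin{aligned}
\mathsf P\Big[\sup_{k\ge n}|\overline Y_k|>\frac\delta2\Big]&\le2\exp\left(-\frac{\theta\delta}{2}+\frac{\theta^2b^2}{2n}\right)=2\exp\left(-\frac{n\delta^2}{8b^2}\right),\\
\mathsf P\Big[\sup_{k\ge n}|\overline Z_k|>\frac\delta4\Big]&\le\frac{16\,\mathsf E[\overline Z_n^{\,2}]}{\delta^2}\le\frac{16\,\mathsf E[Z_1^2]}{n\delta^2},\\
\mathsf P\Big[\sup_{k\ge n}|\overline R_k|>\frac\delta4\Big]&\le\frac{4\,\mathsf E|\overline R_n|}{\delta}\le\frac{8\,\mathsf E|R_1|}{\delta}.
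\end{aligned}$$

For $x\ge0$, we have $16x^2/(n\delta^2)\le8x/\delta$ exactly when $x\le n\delta/2$. Adding the three lines therefore gives

$$\mathsf P\left[\sup_{k\ge n}\frac{|S_k|}{k}>\delta\right]\le2\exp\left(-\frac{n\delta^2}{8b^2}\right)+\mathsf E\left[\left(\frac{16X_1^2}{n\delta^2}\wedge\frac{8|X_1|}{\delta}\right)\mathbb 1\{|X_1|\ge b\}\right].\tag{4}$$

#### Step II: The times at which the boundary halves.

Let $n_0:=m$, and let $n_{j+1}$ be the first integer $k>n_j$ with $k^{1/q-1}\le n_j^{1/q-1}/2$. If $q=1$, there is no such integer and the sequence consists of $n_0$ alone. Put

$$v_j:=n_j^{2/q-1},\qquad w_j:=n_j^{1-1/q}.$$

Suppose that $|S_k|>k^{1/q}$ for some $k\ge m$, and let $n_j$ be the last of these times with $n_j\le k$. Then $|S_k|/k>k^{1/q-1}>1/(2w_j)$. We may thus sum (4) over the pairs $(n,\delta)=(n_j,1/(2w_j))$, for which $n\delta^2=v_j/4$. This yields

$$\mathsf P\left[\sup_{k\ge m}\frac{|S_k|}{k^{1/q}}>1\right]\le2\sum_j\exp\left(-\frac{v_j}{32b^2}\right)+\mathsf E\left[\sum_j\left(\frac{64X_1^2}{v_j}\wedge16|X_1|w_j\right)\mathbb 1\{|X_1|\ge b\}\right].\tag{5}$$

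#### Step III: Summing geometric series.

By construction, $w_{j+1}\ge2w_j$. For $q\in(1,2)$ we have $v_j=w_j^{(2-q)/(q-1)}$, and so $v_{j+1}\ge rv_j$ with $r:=2^{2-q}$. Since $2^{-s}\le1-s/2$ for $s\in[0,1]$,

$$\sum_{j\ge0}r^{-j}\le\frac{2}{2-q}.$$

For the first sum in (5), put $u:=v_0/(32b^2)$. We may assume that $u\ge1$, since otherwise the right-hand side of (2) exceeds $4/e>1$. Then $e^{-uy}\le e^{-u}e^{1-y}\le e^{-u}/y$ for all $y\ge1$, and hence

$$2\sum_j\exp\left(-\frac{v_j}{32b^2}\right)\le2e^{-u}\sum_{j\ge0}r^{-j}\le\frac{4e^{-u}}{2-q}.\tag{6}$$

For the second sum, fix $x>0$. The indices with $n_j\ge x^q$ satisfy $x^2/v_j\le x^q$, and these terms shrink by a factor of at least $r$ each time $j$ increases by one. The finitely many indices with $n_j<x^q$ satisfy $xw_j\le x^q$, and these terms shrink by a factor of at least $2$ each time $j$ decreases by one. Therefore

$$\sum_j\left(\frac{64x^2}{v_j}\wedge16xw_j\right)\le64x^q\cdot\frac{2}{2-q}+16x^q\cdot2\le\frac{160\,x^q}{2-q}.\tag{7}$$

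Substituting (6), and (7) with $x=|X_1|$, into (5) proves (2). $\square$

**Remark 3.1** (Why time is reversed). One could instead apply forward maximal inequalities to $S_k$ on dyadic blocks. The first-moment bound for the large part would then contribute the sum of $xn^{1-1/q}$ over dyadic $n<x^q$. For large $x$, this is of order $x^q/(q-1)$ when $q>1$ and $x\log x$ when $q=1$, which is too much for (1). The usual remedy is to discard the large summands by a union bound and estimate the resulting bias separately. Inequality (3) covers all $k\ge n$ at once, so our blocks can have ratio about $2^{q/(q-1)}$. The same sum then has a bound $2x^q$ for every $q\in[1,2)$, and neither extra step is needed.
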